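\documentclass[twocolumn,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{\bf The $\gamma^\ast N \to \Delta(1232)$ quadrupole form factors \\
and Siegert's theorem away from the pseudo-threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Siegert's theorem ties together the electric and Coulomb quadrupole form
factors of the $\gamma^\ast N\to\Delta(1232)$ transition at one value of
$Q^2$. The existing large $N_c$ parametrizations enforce it through a factor
chosen for that purpose, and they need a quark model to reach the data. We
replace that factor by a calculated function. At any $Q^2$ the departure from
Siegert's relation is given by a single regular form factor, whose
short-range part is suppressed by three orders in the combined chiral and
$1/N_c$ expansion. We show that spin-flavor symmetry removes the time ordering
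from the quadrupole part of the pion loop, obtain that form factor in terms of
elementary functions, and include recoil by matching to the $\pi N$ cut. The
resulting parametrization obeys Siegert's theorem exactly. It has no valence
quark term and no parameter fitted to quadrupole data. For 13 measured values
of $R_{EM}$ between $Q^2=0$ and $1.8$ GeV$^2$ it gives $\chi^2\simeq12$,
against $\chi^2\simeq41$ for the pion cloud term of the latest
parametrization. It predicts $R_{EM}(0)-R_{SM}(0)\simeq0.011$, where the
earlier forms give zero.
\end{abstract}

\maketitle

\section{Introduction}

Three form factors describe the electromagnetic excitation of the nucleon to
the $\Delta(1232)$: a large magnetic dipole $G_M$, and the small electric and
Coulomb quadrupoles $G_E$ and $G_C$~\cite{Jones73,PVY07,Review24}. The
quadrupoles are measured through the ratios
\begin{equation}
R_{EM}=-\frac{G_E}{G_M},\qquad
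R_{SM}=-\frac{|{\bf q}|}{2M_\Delta}\frac{G_C}{G_M},
\end{equation}
where ${\bf q}$ is the photon momentum in the $\Delta$ rest frame. Dynamical
models attribute much of their strength at low $Q^2$ to the pion
cloud~\cite{SatoLee,Kamalov99}.

Let $M$ and $M_\Delta$ be the nucleon and $\Delta$ masses, and set
$\delta=M_\Delta-M$ and $\kappa=\delta/(2M_\Delta)$. At the pseudo-threshold,
$Q_{pt}^2=-\delta^2$, the momentum ${\bf q}$ vanishes and Siegert's theorem
requires~\cite{Siegert37,Jones73}
\begin{equation}
{\cal R}_{pt}\equiv G_E(Q^2_{pt})-\kappa\,G_C(Q^2_{pt})=0 .
\label{eqSiegert}
\end{equation}

Broken $SU(6)$ symmetry and the large $N_c$ limit connect the quadrupoles with
the neutron electric form factor $G_{En}$~\cite{Buchmann04,PV07}. The
relations in use, known as pion cloud parametrizations, are
\begin{align}
G_C&=\sqrt{\frac{2M}{M_\Delta}}\;MM_\Delta\,\frac{G_{En}}{Q^2},
\label{eqGCold}\\
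G_E&=\frac{\kappa(1-\kappa)}{1+s}\,G_C .
\label{eqGEold}
\end{align}
The original version has $s=0$ and leaves ${\cal R}_{pt}={\cal O}(1/N_c^2)$.
Ramalho~\cite{Ramalho16} reduced the violation to ${\cal O}(1/N_c^4)$ with
$s=Q^2/(M_\Delta^2-M^2)$, and later removed it with~\cite{Ramalho18,Ramalho19}
\begin{equation}
s=\frac{Q^2}{2M_\Delta\delta}.
\label{eqs}
\end{equation}
In both cases the data are well described once a valence quark term,
calibrated on lattice QCD, is added.

Equation~(\ref{eqSiegert}) fixes only one number, however, and cannot
determine the function $s(Q^2)$. This matters because
$2M_\Delta\delta={\cal O}(N_c^0)$. The choice (\ref{eqs}) changes $G_E$ at
leading order when $Q^2$ is of hadronic size, and halves it at $0.72$ GeV$^2$.

The pion cloud has also been studied in chiral effective field
theory~\cite{Butler93,Gellas99,Gail06,PV05,Hilt18} and with dispersion
relations~\cite{Aung24}. These calculations contain constants fitted to the
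transition data. Closest to the present work are the heavy-baryon calculations
of Gellas {\it et al.}~\cite{Gellas99} and of Gail and Hemmert~\cite{Gail06},
who give the one-loop form factors as Feynman-parameter integrals. In
Ref.~\cite{Gail06} the quadrupole ratios are described up to $0.05$ GeV$^2$
with two fitted constants, and up to $0.3$ GeV$^2$ with three.

In this work we calculate the relation between $G_E$ and $G_C$ as a function
of $Q^2$. We first isolate the form factor $G_T$ that measures the departure
from Siegert's relation. We then prove that the quadrupole part of the static
pion loop is a product of two Yukawa fields, and evaluate it in closed form.
The diagrams are those of Refs.~\cite{Gellas99,Gail06}. What we add is this
reduction, the matching to the relativistic $\pi N$ cut, and the use of the
result to determine $G_E$ from $G_C$ with no free constant. The new
parametrization is Eq.~(\ref{eqMain}). Finally we compare it with data, first
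without any model for $G_C$, and then with $G_C$ taken from the neutron form
factors.

\section{Transition current}

In the $\Delta$ rest frame the photon has energy and momentum
\begin{equation}
\omega=\frac{M_\Delta^2-M^2-Q^2}{2M_\Delta},\quad
|{\bf q}|^2=\omega^2+Q^2=\frac{Q_+^2Q_-^2}{4M_\Delta^2},
\end{equation}
with $Q_\pm^2=(M_\Delta\pm M)^2+Q^2$. Jones and Scadron~\cite{Jones73} express
the multipoles through three form factors $G_{1,2,3}$ that are free of
kinematic singularities. In terms of $\omega$ their relations read
\begin{align}
G_E&=K\left[2\omega G_1+(2M_\Delta\omega+Q^2)G_2-2Q^2G_3\right],
\nonumber\\
G_C&=2M_\Delta K\left[2G_1+(2M_\Delta-\omega)G_2+2\omega G_3\right],
\end{align}
where $K=M/[3(M_\Delta+M)]$. By subtraction,
\begin{equation}
G_E=\frac{\omega}{2M_\Delta}\,G_C+|{\bf q}|^2\,G_T ,
\label{eqGT}
\end{equation}
with $G_T=K(G_2-2G_3)$. This identity is exact, and it reduces to
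Eq.~(\ref{eqSiegert}) at the pseudo-threshold, where $\omega=\delta$. It is
the familiar separation of an electric multipole into a Siegert term and a
toroidal remainder~\cite{Friar84,Dubovik90}. Once $G_C$ is given, a
parametrization of $G_E$ is a statement about $G_T$.

We also need the current in two-component form. Let ${\bf S}^\dagger$ be the
spin $\frac12\to\frac32$ transition operator, whose spherical components are
Clebsch--Gordan coefficients. It satisfies
${\bf S}^\dagger\cdot{\bm\sigma}=0$ and
${\bf S}^\dagger\times{\bm\sigma}=-i{\bf S}^\dagger$. The isospin operator
${\bf T}^\dagger$ obeys the same relations with ${\bm\tau}$. Define the
traceless tensor
\begin{equation}
\Sigma^{ij}=\tfrac12\left(S^{\dagger i}\sigma^j+S^{\dagger j}\sigma^i\right),
\qquad \Sigma_{qq}=\Sigma^{ij}q^iq^j .
\end{equation}
For spinors normalized to unity, the $p\to\Delta^+$ current is
\begin{align}
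J^0&={\cal N}\,G_C\,\Sigma_{qq}/M_\Delta,\nonumber\\
J^n&={\cal N}\big[\,iG_M({\bf S}^\dagger\times{\bf q})^n
+2G_E\,\Sigma^{nj}q^j\nonumber\\
&\qquad\quad-2G_T\,q^n\Sigma_{qq}\big],
\label{eqJ}\\
{\cal N}&=\frac{\sqrt6}{4M}\sqrt{\frac{M_\Delta}{M}}\,
\frac{M_\Delta+M}{Q_+}.
\label{eqN}
\end{align}
To verify this, take ${\bf q}$ along $z$. The two transverse matrix elements
are ${\cal N}|{\bf q}|(G_M+G_E)$ and ${\cal N}|{\bf q}|(G_M-3G_E)/\sqrt3$, and
the scalar one is $\sqrt{2/3}\,{\cal N}|{\bf q}|^2G_C/M_\Delta$. Up to the
conventional flux factor and phases, these are the standard amplitudes
$A_{3/2}$, $A_{1/2}$ and $S_{1/2}$~\cite{PVY07}. The last term of $J^n$ then
follows from $\omega J^0={\bf q}\cdot{\bf J}$ and Eq.~(\ref{eqGT}).

Thus $G_T$ multiplies the structure with three powers of ${\bf q}$. It is
therefore the form factor most sensitive to the periphery of the baryon.

\section{Pion cloud contributions}
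\label{secPion}

In this section the baryons are static, so that $\omega=\delta$. The ratio of
$\delta$ to the pion mass $m$ is arbitrary. We write $q=|{\bf q}|$. The
leading pion-baryon interaction is
\begin{equation}
H(t)=\frac1{f_\pi}\,A^{ia}(t)\,\partial_i\pi^a(t,{\bf 0}),
\end{equation}
where $A^{ia}(t)$ evolves with the baryon masses and
\begin{equation}
\langle N|A^{ia}|N\rangle=\frac{g_A}2\sigma^i\tau^a,\quad
\langle \Delta|A^{ia}|N\rangle=\frac{h}2 S^{\dagger i}T^{\dagger a}.
\end{equation}
At leading order in $1/N_c$, both $A^{ia}$ and the isovector magnetic moment
are proportional to the spin-flavor generator $G^{ia}$, which
obeys~\cite{DJM95}
\begin{equation}
[G^{ia},G^{jb}]=\tfrac i4\,\delta^{ij}\epsilon^{abc}\hat I^c
+\tfrac i4\,\delta^{ab}\epsilon^{ijk}\hat J^k .
\label{eqSU4}
\end{equation}
Here $\hat I$ and $\hat J$ are the baryon isospin and spin. The phase
convention $G_M>0$ therefore corresponds to $h>0$.

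At one loop, only the diagram in which the photon couples to the pion current
$\epsilon^{3ab}\pi^a\partial^\mu\pi^b$ contributes to the quadrupoles. In the
other diagrams the photon is absorbed at the origin. They are either
independent of ${\bf q}$ or have the magnetic dipole form.

The pion diagram contains two axial operators. The part of their product that
is antisymmetric in $i,j$ is proportional to $\epsilon^{ijk}S^{\dagger k}$,
and by parity it contributes to $G_M$ only. For an intermediate baryon $B$,
with projector $P_B$, the symmetric part is
\begin{equation}
O_B^{ij}=\tfrac12\epsilon^{3ab}\langle\Delta^+|
A^{ia}P_BA^{jb}+A^{ja}P_BA^{ib}|p\rangle .
\end{equation}
Only $B=N$ and $B=\Delta$ can be reached from the nucleon. Using
${\bf T}^\dagger\times{\bm\tau}=-i{\bf T}^\dagger$, we find
\begin{equation}
O_N^{ij}=-if_\pi^2\,C\,\Sigma^{ij},\qquad
C=\sqrt{\frac23}\,\frac{hg_A}{4f_\pi^2}.
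\end{equation}
The sum $O_N^{ij}+O_\Delta^{ij}$ is the matrix element of
$\frac12\epsilon^{3ab}[A^{ia},A^{jb}]$. By Eq.~(\ref{eqSU4}) this operator is
proportional to $\delta^{ij}\hat I^3$, which does not connect $N$ to $\Delta$.
Hence, for every $N_c$,
\begin{equation}
O_\Delta^{ij}=-O_N^{ij}.
\label{eqCancel}
\end{equation}
Both sides are proportional to $h$. Equation~(\ref{eqCancel}) thus relies only
on the symmetry value of the ratio of the $\pi\Delta\Delta$ and $\pi NN$
couplings, and $h$ may be taken from experiment.

Now consider the $p\to\Delta^+$ matrix element of
$\epsilon^{3ab}\,T[A^{ia}(t_1)A^{jb}(t_2)]$, symmetrized in $i,j$. Inserting
the intermediate states, it equals
\begin{align}
O_N^{ij}e^{i\delta t_1}+O_\Delta^{ij}e^{i\delta t_2}
&\qquad(t_1>t_2),\nonumber\\
-O_N^{ij}e^{i\delta t_2}-O_\Delta^{ij}e^{i\delta t_1}
&\qquad(t_2>t_1).
\end{align}
By Eq.~(\ref{eqCancel}) both lines are
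$O_N^{ij}(e^{i\delta t_1}-e^{i\delta t_2})$, so {\it the time ordering drops
out}. Cancellations between $N$ and $\Delta$ intermediate states, and the
classical character of the cloud for $\delta\ll m$, are well
known~\cite{Cohen92,Flores00,Granados14}. In the quadrupole channel the
cancellation is complete for any $\delta/m$.

The two time integrals now factorize. A vertex with time dependence
$e^{i\nu t_1}$, contracted with a pion field at $(t,{\bf x})$, gives
$e^{i\nu t}\partial_iY_\nu({\bf x})/f_\pi$, where
\begin{equation}
Y_\nu({\bf x})=\int\!\frac{d^3l}{(2\pi)^3}\,
\frac{e^{i{\bf l}\cdot{\bf x}}}{{\bf l}^2+m^2-\nu^2-i0}.
\end{equation}
The quadrupole part of the current density is therefore
\begin{align}
j^\mu=-iC\Sigma^{ij}\big[&(e^{i\delta t}\partial_iY_\delta)\,
\partial^\mu(\partial_jY_0)\nonumber\\
&-(\partial_iY_0)\,\partial^\mu(e^{i\delta t}\partial_jY_\delta)\big].
\end{align}
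Multiplying by $e^{i{\bf q}\cdot{\bf x}}$ and integrating over space at $t=0$,
we obtain
\begin{equation}
J^\mu=-C\!\int\!\frac{d^3l}{(2\pi)^3}\,
\frac{(\delta,\,{\bf l}+{\bf l}')^\mu\;\Sigma^{ij}l^il'^j}
{({\bf l}^2+m^2)({\bf l}'^2+\tilde m^2)},
\label{eq3D}
\end{equation}
with ${\bf l}'={\bf l}+{\bf q}$ and $\tilde m=\sqrt{m^2-\delta^2-i0}$.

We combine the denominators with a Feynman parameter $x$ and set
${\bf l}={\bf p}-x{\bf q}$. The denominator becomes
$({\bf p}^2+{\cal M}^2)^2$, with
\begin{equation}
{\cal M}^2=m^2-x\delta^2+x(1-x)q^2-i0 .
\end{equation}
In dimensional regularization the numerators $1$ and $2p^ip^j$ integrate to
$1/(8\pi{\cal M})$ and $-\delta^{ij}{\cal M}/(4\pi)$. Since $\Sigma$ is
traceless,
\begin{align}
J^0&=\frac{C\delta}{8\pi}\,I_C\,\Sigma_{qq},\nonumber\\
J^n&=\frac{C}{8\pi}\left[2I_E\,\Sigma^{nj}q^j+I_T\,q^n\Sigma_{qq}\right],
\end{align}
where
\begin{align}
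I_C&=\int_0^1\!dx\,\frac{x(1-x)}{\cal M},\quad
I_E=\int_0^1\!dx\,(1-2x){\cal M},\nonumber\\
I_T&=\int_0^1\!dx\,\frac{x(1-x)(1-2x)}{\cal M}.
\label{eqI}
\end{align}
The momentum integrals that give $I_C$ and $I_T$ converge, so these two do not
depend on the regulator. Comparison with Eq.~(\ref{eqJ}), with the static
value ${\cal N}=\sqrt6/(4M)$, gives
\begin{align}
G_C&=\lambda_0M_\Delta\delta\,I_C,& G_E&=\lambda_0I_E,\nonumber\\
G_T&=-\tfrac12\lambda_0I_T,& \lambda_0&=\frac{hg_AM}{24\pi f_\pi^2}.
\label{eqStatic}
\end{align}

There are two checks. First, an integration by parts in $I_E$, with
$1-2x=\frac{d}{dx}[x(1-x)]$, gives
\begin{equation}
q^2I_T=\delta^2I_C-2I_E ,
\label{eqWard}
\end{equation}
which is Eq.~(\ref{eqGT}) with $\omega=\delta$. Second, at this order $G_T$ is
$1/(12M\delta)$ times the form factor called $G_3$ in Ref.~\cite{Gail06}.
Setting $5g_1=9g_A$ and $c_A=h/2$ in Eq.~(18) of that paper reproduces
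Eq.~(\ref{eqStatic}), including the sign.

The integrals (\ref{eqI}) are elementary. Put
\begin{equation}
c=\frac{q^2-\delta^2}{2q^2},\quad y=x-c,\quad W=m^2+c^2q^2,
\end{equation}
so that ${\cal M}^2=W-q^2y^2$, and let $b=cm+(1-c)\tilde m$. The basic
integral is
\begin{equation}
L=\int_0^1\frac{dx}{\cal M}=\frac2q\arctan\frac{q}{m+\tilde m}.
\label{eqL}
\end{equation}
The $x$ derivatives of ${\cal M}$, $y{\cal M}$ and ${\cal M}^3$ are
$-q^2y/{\cal M}$, $(W-2q^2y^2)/{\cal M}$ and $-3q^2y{\cal M}$. The end values
of ${\cal M}$ are $m$ and $\tilde m$. Using $1-2x=\delta^2/q^2-2y$ and
$x(1-x)=c(1-c)+y\delta^2/q^2-y^2$, we find
\begin{align}
I_C&=c(1-c)L+\frac{\delta^2(m-\tilde m)}{q^4}-\frac{WL-b}{2q^2},
\nonumber\\
I_E&=\frac{\delta^2(WL+b)}{2q^2}-\frac{2(m^3-\tilde m^3)}{3q^2}.
\label{eqClosed}
\end{align}

For physical masses the $\Delta$ is unstable and $\tilde m=-ik$, with
$k=\sqrt{\delta^2-m^2}$. The form factors are then complex. The values quoted
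at the resonance position correspond to their real parts~\cite{Aung24}. With
$z=q^2/\delta^2$ and $\eta=m/\delta<1$, Eq.~(\ref{eqL}) gives
\begin{align}
\theta\equiv q\,{\rm Re}\,L&=\arctan\frac{q+k}m+\arctan\frac{q-k}m
\nonumber\\
&=\frac\pi2+\arctan\frac{z-1}{2\eta\sqrt z}.
\end{align}
Equations (\ref{eqWard}) and (\ref{eqClosed}) then yield
$q^2\,{\rm Re}\,I_T=\delta\,\Phi(z,\eta)$, with
\begin{align}
\Phi(z,\eta)={}&\frac{4\eta^3}{3z}+\frac{\eta(5-z)}{4z^2}\nonumber\\
&-\frac{(z-1)(z-5)+12\eta^2z}{8z^{5/2}}\;\theta .
\label{eqPhi}
\end{align}
The poles at $z=0$ cancel. Indeed, setting $q=0$ in Eq.~(\ref{eqI}), the real
part comes from $x<\eta^2$, and
\begin{equation}
\Phi=z\,\eta^3\left(\frac43-\frac{16}5\eta^2+\frac{64}{35}\eta^4\right)
+{\cal O}(z^2).
\label{eqPhi0}
\end{equation}

\section{Short-range and recoil contributions}
\label{secRecoil}

The three results (\ref{eqStatic}) are not equally exposed to short-range
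physics. At fixed $m$ one has $G_M={\cal O}(N_c^2)$, and both quadrupole ratios
are ${\cal O}(1/N_c^2)$ at the photon point~\cite{Jenkins02,PV07}. The
short-range parts of $G_C$ and $G_E$ are thus ${\cal O}(N_c^2)$ and
${\cal O}(N_c^0)$. They vary on a momentum scale of order $N_c^0$, so by
Eq.~(\ref{eqGT}) the short-range part of $G_T$ is ${\cal O}(N_c^0)$.

In the combined chiral and $1/N_c$ expansion one counts $m$, $q$ and $\delta$
as ${\cal O}(1/N_c)$~\cite{Cordon13}. Since $g_A$, $h$, $M$ and $f_\pi^2$ are
${\cal O}(N_c)$, the loop gives $G_C={\cal O}(N_c^3)$, $G_E={\cal O}(N_c)$ and
$G_T={\cal O}(N_c^3)$. Short-range terms are therefore suppressed by one order
in $G_C$ and $G_E$, but by three orders in $G_T$. For this reason we take only
$G_T$ from the loop.

Recoil is formally of higher order, but it is numerically important, because
$M/M_\Delta=0.76$. We fix the recoil factors from the absorptive part, for
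which the relativistic expression can be written down directly. For
$\tilde m=-ik$, the absorptive part of Eq.~(\ref{eq3D}) is
\begin{equation}
{\rm Abs}\,J^n=-\frac{Ck}{4\pi}\left\langle
\frac{(2k-q)^n\,\Sigma^{ij}k^i(k-q)^j}{({\bf k}-{\bf q})^2+m^2}
\right\rangle ,
\label{eqAbs0}
\end{equation}
where the brackets denote the average over the directions of ${\bf k}$.

In the relativistic $\pi N$ cut of the same diagram, the pion has energy and
momentum
\begin{equation}
E_\pi=\frac{M_\Delta^2-M^2+m^2}{2M_\Delta},\qquad k=\sqrt{E_\pi^2-m^2}.
\label{eqEpi}
\end{equation}
The initial and intermediate nucleons have momenta $-{\bf q}$ and $-{\bf k}$,
and energies $E_q$ and $E_k$. The factors in Eq.~(\ref{eqAbs0}) change as
follows.
\begin{itemize}
\item[(i)] The phase space
$\int\!\frac{d^3k}{(2\pi)^32E_\pi}\frac{M}{E_k}\,
\pi\,\delta(M_\Delta-E_\pi-E_k)$ equals $kM/(4\pi M_\Delta)$ instead of
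$k/(4\pi)$.
\item[(ii)] The $\pi N\Delta$ vertex $\bar u_\beta k^\beta u$ becomes
$r\,{\bf S}^\dagger\cdot{\bf k}$, with $r^2=(E_k+M)/(2M)$.
\item[(iii)] The $\pi NN$ vertex $2M\bar u\gamma_5u$ becomes
${\bm\sigma}\cdot(\zeta{\bf k}-{\bf q}/\zeta)$, with
$\zeta^2=(E_q+M)/(E_k+M)$.
\item[(iv)] The exchanged pion carries the energy $E_q-E_k$, and the photon
vertex carries the pion form factor $F_\pi(Q^2)$.
\end{itemize}
The quadrupole part of the cut is then
\begin{align}
{\rm Abs}\,J^n={}&-\frac{Ck}{4\pi}\,\frac{M}{M_\Delta}\,rF_\pi\nonumber\\
&\times\left\langle
\frac{(2k-q)^n\,\Sigma^{ij}k^i(\zeta k-q/\zeta)^j}
{({\bf k}-{\bf q})^2+m^2-(E_q-E_k)^2}\right\rangle .
\label{eqAbs}
\end{align}
This cut is conserved by itself. Contraction with $q_\mu$ cancels the pion
propagator, and the remaining average vanishes because $\Sigma$ is traceless.
Its contribution to $G_T$ is therefore unambiguous.

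Let $p$ denote any of $m$, $k$ and $|{\bf q}|$. The quantities $r-1$,
$\zeta-1$, $(E_q-E_k)^2/p^2$ and $Q_+/(M_\Delta+M)-1$ are all
${\cal O}(p^2/M^2)$. Through first order in $p/M$, Eq.~(\ref{eqAbs}) is thus the
static expression (\ref{eqAbs0}), evaluated with the true momenta $|{\bf q}|$
and $k$, and multiplied by $F_\pi M/M_\Delta$. Using the true $k$ amounts to
replacing $\delta$ by $E_\pi$ in $I_T$. The normalization (\ref{eqN}) supplies
a further factor $(M/M_\Delta)^{1/2}$. We therefore set
\begin{equation}
G_T=-\frac{\lambda_0}2\left(\frac M{M_\Delta}\right)^{3/2}F_\pi(Q^2)\,
I_T\big|_{\delta\to E_\pi}.
\label{eqGTfinal}
\end{equation}
As a check on the kinematics, the branch point of $L$ at
$|{\bf q}|^2=(k+im)^2$ now lies at $-Q^2=(0.043-0.081\,i)$ GeV$^2$. The
anomalous threshold of the relativistic triangle diagram is at
$(0.05-0.08\,i)$ GeV$^2$~\cite{Aung24}.

Two properties of Eq.~(\ref{eqGTfinal}) have been derived. It reduces to the
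complete one-loop result in the static limit, and its imaginary part
reproduces the cut (\ref{eqAbs}) through first order in $p/M$. Applying the
same factors to the real part is a prescription. It retains the dispersion
relation in $k^2$ at fixed $|{\bf q}|$ that Eq.~(\ref{eq3D}) satisfies. Higher
loops have not been calculated. Moreover, for $N_c=3$ the power counting does
not guarantee that the short-range terms are numerically small. We neglect
them, and test that assumption in Sec.~\ref{secData}.

\section{Siegert's theorem}

Inserting the real part of Eq.~(\ref{eqGTfinal}) in Eq.~(\ref{eqGT}), we
arrive at the new parametrization
\begin{align}
G_E={}&\frac{M_\Delta^2-M^2-Q^2}{4M_\Delta^2}\,G_C\nonumber\\
&-{\cal A}\,F_\pi(Q^2)\,
\Phi\!\left(\frac{|{\bf q}|^2}{E_\pi^2},\frac m{E_\pi}\right),
\label{eqMain}\\
{\cal A}={}&\left(\frac M{M_\Delta}\right)^{3/2}
\frac{hg_AME_\pi}{48\pi f_\pi^2},
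\end{align}
with $\Phi$ given by Eq.~(\ref{eqPhi}). It takes the place of
Eq.~(\ref{eqGEold}).

We use $M=0.939$, $M_\Delta=1.232$, $m=0.1396$ and $f_\pi=0.0924$, all in GeV,
together with $g_A=1.27$ and $F_\pi=1/(1+Q^2/m_\rho^2)$, where $m_\rho^2=0.60$
GeV$^2$. The width
\begin{equation}
\Gamma_\Delta=\frac{h^2k^3(E_k+M)}{48\pi f_\pi^2M_\Delta}=0.117\ {\rm GeV}
\end{equation}
gives $h=2.9$. Then $E_\pi=0.2661$ GeV, $\eta=m/E_\pi=0.5247$ and
${\cal A}=0.476$.

By Eq.~(\ref{eqPhi0}), the second term of Eq.~(\ref{eqMain}) vanishes like
$|{\bf q}|^2$. Hence ${\cal R}_{pt}=0$ exactly, for any $G_C$ that is regular
at the pseudo-threshold. The approach to that point is now determined as well:
\begin{equation}
\frac{d(G_E-\kappa G_C)}{dQ^2}\bigg|_{pt}
=\frac M{M_\Delta}G_T(Q_{pt}^2)-\frac{G_C(Q^2_{pt})}{4M_\Delta^2},
\end{equation}
with $G_T(Q_{pt}^2)=-0.67$ GeV$^{-2}$. The momentum also vanishes at the
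threshold $Q_+^2=0$, where Eq.~(\ref{eqGT}) demands
$G_E=(M_\Delta+M)G_C/(2M_\Delta)$. Equation~(\ref{eqMain}) respects this
constraint too, although the point lies far outside its range of application.

The previous exact solution, Eqs.~(\ref{eqGEold}) and (\ref{eqs}), can be put
in the same form. Since $\omega/\delta=1-\kappa-s$, it corresponds to
\begin{equation}
G_T=\frac{s}{1+s}\,\frac{G_C}{Q_+^2}.
\label{eqGTold}
\end{equation}
This function has a kinematic pole at threshold. It vanishes at $Q^2=0$ and is
positive for $Q^2>0$. The calculated $G_T$ behaves differently. It equals
$-0.49$ GeV$^{-2}$ at $Q^2=0$, and changes sign only at $Q^2\simeq0.13$
GeV$^2$.

The negative sign is caused by the open decay channel. To see this, suppose
that the $\Delta$ is stable, $0<\delta<m$. Then ${\cal M}$ is real, and
${\cal M}^2(x)-{\cal M}^2(1-x)=(1-2x)\delta^2$. Pairing $x$ with $1-x$ gives
\begin{align}
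I_T=\int_0^{1/2}\!dx\;&x(1-x)(1-2x)\nonumber\\
&\times\left[\frac1{{\cal M}(x)}-\frac1{{\cal M}(1-x)}\right]<0 .
\end{align}
For a stable $\Delta$, the one-loop $G_T$ is thus positive at every momentum.

In particular, for $\delta,|{\bf q}|\ll m$ one has $I_C\to1/(6m)$ and
$I_T\to-\delta^2/(120m^3)$. At the photon point the loop then gives
\begin{equation}
\frac{R_{EM}(0)}{R_{SM}(0)}=1+\frac{\delta^2}{20m^2}+\dots
\end{equation}
This agrees with the large $N_c$ equality $R_{EM}(0)=R_{SM}(0)$~\cite{PV07},
which Eq.~(\ref{eqGEold}) imposes exactly. It also shows that the $1/N_c^2$
corrections to that equality form a series in $\delta^2/m^2$. For physical
masses this series cannot be truncated, and the closed form must be used.

\section{Combination with the neutron form factors and comparison with data}
\label{secData}

\begin{table*}[t]
\caption{\footnotesize
Equation~(\ref{eqMain}) compared with data. $Q^2$ is in GeV$^2$, and
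${\cal D}$, $R_{EM}$ and $R_{SM}$ are in percent. The theoretical entries
follow by direct substitution in the formulas of the text. The column
``previous'' is the pion cloud parametrization (\ref{eqGCold})--(\ref{eqs}) of
Ref.~\cite{Ramalho18}, without its valence quark term. The data are from
Ref.~\cite{A2} ($Q^2=0$), Ref.~\cite{Blomberg16} (0.04, 0.09, 0.13),
Ref.~\cite{Stave06} (0.06), Ref.~\cite{Sparveris07} (0.20) and
Ref.~\cite{Joo02} ($Q^2\ge0.40$, with a weighted mean where two beam energies
were used). The quoted errors are added in quadrature, and correlations are
ignored.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{c c cc ccc cc}
 & & \multicolumn{2}{c}{${\cal D}$} & \multicolumn{3}{c}{$R_{EM}$} &
\multicolumn{2}{c}{$R_{SM}$}\\
$Q^2$ & $\Phi$ & Eq.~(\ref{eqD}) & data & this work & previous & data &
Eq.~(\ref{eqRSM}) & data\\
\hline
0    & $+0.0688$ & $+1.09$ & --              & $-2.00$ & $-2.44$ & $-2.38\pm0.19$ & $-3.09$ & --\\
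0.04 & $+0.0557$ & $+0.93$ & --              & $-1.88$ & $-2.25$ & --             & $-3.64$ & $-3.00\pm0.84$\\
0.06 & $+0.0435$ & $+0.74$ & $+1.04\pm0.44$  & $-1.93$ & $-2.16$ & $-2.28\pm0.35$ & $-3.87$ & $-4.81\pm0.37$\\
0.09 & $+0.0241$ & $+0.43$ & $+0.18\pm0.86$  & $-2.05$ & $-2.04$ & $-1.90\pm0.71$ & $-4.17$ & $-3.50\pm0.82$\\
0.13 & $+0.0009$ & $+0.02$ & $-0.12\pm0.82$  & $-2.21$ & $-1.90$ & $-2.50\pm0.71$ & $-4.51$ & $-4.80\pm0.82$\\
0.20 & $-0.0285$ & $-0.57$ & $-0.09\pm0.81$  & $-2.40$ & $-1.68$ & $-1.96\pm0.79$ & $-4.97$ & $-5.09\pm0.41$\\
0.40 & $-0.0641$ & $-1.56$ & $-2.56\pm0.58$  & $-2.43$ & $-1.25$ & $-3.40\pm0.57$ & $-5.82$ & $-5.60\pm0.72$\\
0.52 & $-0.0706$ & $-1.91$ & $-1.18\pm0.57$  & $-2.31$ & $-1.07$ & $-1.60\pm0.57$ & $-6.13$ & $-6.40\pm0.64$\\
0.65 & $-0.0730$ & $-2.21$ & $-2.01\pm0.44$  & $-2.16$ & $-0.91$ & $-1.96\pm0.44$ & $-6.37$ & $-6.67\pm0.39$\\
0.75 & $-0.0733$ & $-2.39$ & $-2.12\pm0.56$  & $-2.05$ & $-0.82$ & $-1.79\pm0.56$ & $-6.51$ & $-6.26\pm0.40$\\
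0.90 & $-0.0723$ & $-2.63$ & $-2.63\pm0.41$  & $-1.89$ & $-0.71$ & $-1.80\pm0.41$ & $-6.67$ & $-7.38\pm0.38$\\
1.15 & $-0.0691$ & $-2.98$ & $-3.11\pm0.60$  & $-1.67$ & $-0.57$ & $-1.60\pm0.58$ & $-6.84$ & $-7.90\pm0.64$\\
1.45 & $-0.0647$ & $-3.34$ & $-4.44\pm0.86$  & $-1.50$ & $-0.45$ & $-2.40\pm0.81$ & $-6.95$ & $-7.70\pm1.14$\\
1.80 & $-0.0597$ & $-3.74$ & $-4.75\pm1.49$  & $-1.41$ & $-0.36$ & $-0.90\pm1.30$ & $-7.02$ & $-11.6\pm2.2$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Equation~(\ref{eqMain}) can be tested without a model for $G_C$, because it
predicts the measurable combination
\begin{equation}
{\cal D}\equiv R_{EM}-\frac{\omega}{|{\bf q}|}R_{SM}
=\frac{{\cal A}\,F_\pi\,\Phi}{G_M}.
\label{eqD}
\end{equation}
As in Ref.~\cite{Ramalho18}, we take $G_M$ from MAID2007~\cite{MAID}:
\begin{equation}
G_M=\frac{3Q_+}{M_\Delta+M}\,(1+0.01\,Q^2)\,e^{-0.23\,Q^2}G_D ,
\end{equation}
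where $G_D=(1+Q^2/0.71)^{-2}$ and $Q^2$ is in GeV$^2$. The results are in
Table~\ref{tab}. The measured ${\cal D}$ falls from about $+1\%$ to below
$-4\%$. Equation~(\ref{eqD}) follows it, with $\chi^2\simeq8$ for 12 points.

A complete parametrization also needs $G_C$. We use the neutron relation in
the ratio form given by Buchmann, which is known to describe
$R_{SM}$~\cite{Buchmann04}:
\begin{equation}
R_{SM}=\frac{M|{\bf q}|}{2Q^2}\frac{G_{En}}{G_{Mn}}
=-\frac{|{\bf q}|}{8M}\,\frac{a}{1+d\,Q^2/(4M^2)} .
\label{eqRSM}
\end{equation}
The second expression uses the Galster form of $G_{En}$ and
$G_{Mn}=\mu_nG_D$. The values $a=0.9$ and $d=2.8$ come from neutron data, and
are the ones used in Refs.~\cite{Ramalho16,Ramalho18}.

The prediction for $R_{EM}$ is the sum of $(\omega/|{\bf q}|)R_{SM}$ and
${\cal D}$. Between $Q^2=0$ and $1.8$ GeV$^2$ the first term rises from
$-3.1\%$ to $+2.3\%$, while the second falls from $+1.1\%$ to $-3.7\%$. Their
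sum stays between $-1.4\%$ and $-2.5\%$. The observed near constancy of
$R_{EM}$ thus appears as a compensation between the Siegert term and the pion
cloud remainder, neither of which has been adjusted.

For the 13 values of $R_{EM}$ in the table we obtain $\chi^2\simeq12$. The
previous pion cloud parametrization gives $\chi^2\simeq41$. The gain is not
explained by the choice of $G_C$ alone, since Eqs.~(\ref{eqGEold}) and
(\ref{eqs}) combined with Eq.~(\ref{eqRSM}) give $\chi^2\simeq49$. In
Refs.~\cite{Ramalho16,Ramalho18} the missing strength is supplied by a quark
model with two $D$ states. We do not claim a better fit than that sum. Our
result is that these data can be described without the quark model term.

The comparison has limitations. The table is not a global analysis of the
world data. The largest deviation in it, two standard deviations, is at the
photon point, where the result is sensitive to $G_C$. Using
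Eq.~(\ref{eqGCold}) alone in place of Eq.~(\ref{eqRSM}) would give
$R_{EM}(0)=-1.3\%$. The LEGS value at $Q^2=0$~\cite{LEGS} and the
recoil-polarization value at $1$ GeV$^2$~\cite{Kelly05} are both close to
$-3\%$, about one percentage point below our prediction. In addition, the
expansion of Sec.~\ref{secRecoil} requires $|{\bf q}|\ll M$. The agreement
above a few tenths of a GeV$^2$ is an empirical finding and does not follow
from the power counting.

The clearest distinction from the earlier parametrizations is at low $Q^2$. We
predict
\begin{equation}
R_{EM}(0)-R_{SM}(0)\simeq+1.1\%,
\end{equation}
independently of $G_C$, and ${\cal D}>0$ up to $0.13$ GeV$^2$.
Equation~(\ref{eqGTold}) gives ${\cal D}\le0$ for all $Q^2\ge0$, and the full
model of Ref.~\cite{Ramalho18} gives $|{\cal D}(0)|\simeq0.05\%$.

The present data do not settle this question. The point at $0.06$ GeV$^2$
favors ${\cal D}>0$. However, Ref.~\cite{Blomberg16} reports that a revised
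extraction moves $R_{SM}$ at that point by about one percentage point, which
would lower ${\cal D}$ to about $0.35\%$. The same work interprets its own
data as showing that the two ratios converge as $Q^2\to0$, with a model error
of $0.8\%$ on $R_{SM}$. A measurement of both ratios near $0.04$ GeV$^2$, with
absolute errors of $0.2\%$, would separate the two predictions.

\section{Summary and conclusions}

The relation between the $\gamma^\ast N\to\Delta(1232)$ quadrupole form
factors away from the pseudo-threshold is governed by one regular form factor,
$G_T$, about which Siegert's theorem says nothing. We have shown that, with
spin-flavor symmetric couplings, the quadrupole part of the static pion loop
is a product of two Yukawa fields for any value of $\delta/m$. This gives
$G_T$ in closed form.

With recoil factors matched to the $\pi N$ cut, the result is
Eq.~(\ref{eqMain}). It satisfies Siegert's theorem exactly and fixes the $Q^2$
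dependence that earlier parametrizations had to choose. Combined with the
neutron relation for $G_C$, it describes the $R_{EM}$ data of
Table~\ref{tab} up to $1.8$ GeV$^2$, with no constant fitted to them and no
valence quark term.

The calculation predicts that $G_T$ is negative below $Q^2\simeq0.13$ GeV$^2$,
and that its pion cloud part is positive when the pion is heavy enough for the
$\Delta$ to be stable. The first prediction can be tested in pion
electroproduction, and the second can be compared with lattice QCD. A
calculation of the next order is still needed before a theoretical error can
be assigned to Eq.~(\ref{eqMain}).

\begin{thebibliography}{99}

\bibitem{Jones73}
H.~F.~Jones and M.~D.~Scadron, Annals Phys.\ {\bf 81}, 1 (1973).

\bibitem{PVY07}
V.~Pascalutsa, M.~Vanderhaeghen and S.~N.~Yang,
Phys.\ Rept.\ {\bf 437}, 125 (2007).

\bibitem{Review24}
G.~Ramalho and M.~T.~Pe\~na,
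Prog.\ Part.\ Nucl.\ Phys.\ {\bf 136}, 104097 (2024), arXiv:2306.13900.

\bibitem{SatoLee}
T.~Sato and T.-S.~H.~Lee, Phys.\ Rev.\ C {\bf 63}, 055201 (2001).

\bibitem{Kamalov99}
S.~S.~Kamalov and S.~N.~Yang, Phys.\ Rev.\ Lett.\ {\bf 83}, 4494 (1999).

\bibitem{Siegert37}
A.~J.~F.~Siegert, Phys.\ Rev.\ {\bf 52}, 787 (1937).

\bibitem{Buchmann04}
A.~J.~Buchmann, Phys.\ Rev.\ Lett.\ {\bf 93}, 212301 (2004),
arXiv:hep-ph/0412421.

\bibitem{PV07}
V.~Pascalutsa and M.~Vanderhaeghen, Phys.\ Rev.\ D {\bf 76}, 111501 (2007).

\bibitem{Ramalho16}
G.~Ramalho, Phys.\ Rev.\ D {\bf 94}, 114001 (2016), arXiv:1606.03042.

\bibitem{Ramalho18}
G.~Ramalho, Eur.\ Phys.\ J.\ A {\bf 54}, 75 (2018), arXiv:1709.07412.

\bibitem{Ramalho19}
G.~Ramalho, Eur.\ Phys.\ J.\ A {\bf 55}, 32 (2019), arXiv:1710.10527.

\bibitem{Butler93}
M.~N.~Butler, M.~J.~Savage and R.~P.~Springer,
Phys.\ Lett.\ B {\bf 304}, 353 (1993).

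\bibitem{Gellas99}
G.~C.~Gellas, T.~R.~Hemmert, C.~N.~Ktorides and G.~I.~Poulis,
Phys.\ Rev.\ D {\bf 60}, 054022 (1999), arXiv:hep-ph/9810426.

\bibitem{Gail06}
T.~A.~Gail and T.~R.~Hemmert, Eur.\ Phys.\ J.\ A {\bf 28}, 91 (2006),
arXiv:nucl-th/0512082.

\bibitem{PV05}
V.~Pascalutsa and M.~Vanderhaeghen,
Phys.\ Rev.\ Lett.\ {\bf 95}, 232001 (2005), arXiv:hep-ph/0508060.

\bibitem{Hilt18}
M.~Hilt, T.~Bauer, S.~Scherer and L.~Tiator,
Phys.\ Rev.\ C {\bf 97}, 035205 (2018), arXiv:1712.08904.

\bibitem{Aung24}
M.~M.~Aung, S.~Leupold, E.~Perotti and Y.~Yan, arXiv:2401.17756.

\bibitem{Friar84}
J.~L.~Friar and S.~Fallieros, Phys.\ Rev.\ C {\bf 29}, 1645 (1984).

\bibitem{Dubovik90}
V.~M.~Dubovik and V.~V.~Tugushev, Phys.\ Rept.\ {\bf 187}, 145 (1990).

\bibitem{DJM95}
R.~F.~Dashen, E.~Jenkins and A.~V.~Manohar,
Phys.\ Rev.\ D {\bf 51}, 3697 (1995).

\bibitem{Cohen92}
T.~D.~Cohen and W.~Broniowski, Phys.\ Lett.\ B {\bf 292}, 5 (1992).

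\bibitem{Flores00}
R.~Flores-Mendieta, C.~P.~Hofmann, E.~Jenkins and A.~V.~Manohar,
Phys.\ Rev.\ D {\bf 62}, 034001 (2000), arXiv:hep-ph/0001218.

\bibitem{Granados14}
C.~Granados and C.~Weiss, JHEP {\bf 01}, 092 (2014), arXiv:1308.1634.

\bibitem{Jenkins02}
E.~Jenkins, X.~Ji and A.~V.~Manohar,
Phys.\ Rev.\ Lett.\ {\bf 89}, 242001 (2002).

\bibitem{Cordon13}
A.~Calle Cord\'on and J.~L.~Goity, Phys.\ Rev.\ D {\bf 87}, 016019 (2013).

\bibitem{A2}
E.~Mornacchi {\it et al.} (A2 Collaboration),
Phys.\ Rev.\ C {\bf 109}, 055201 (2024).

\bibitem{Blomberg16}
A.~Blomberg {\it et al.}, Phys.\ Lett.\ B {\bf 760}, 267 (2016),
arXiv:1509.00780.

\bibitem{Stave06}
S.~Stave {\it et al.}, Eur.\ Phys.\ J.\ A {\bf 30}, 471 (2006),
arXiv:nucl-ex/0604013.

\bibitem{Sparveris07}
N.~F.~Sparveris {\it et al.}, Phys.\ Lett.\ B {\bf 651}, 102 (2007),
arXiv:nucl-ex/0611033.

\bibitem{Joo02}
K.~Joo {\it et al.} (CLAS Collaboration),
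Phys.\ Rev.\ Lett.\ {\bf 88}, 122001 (2002), arXiv:hep-ex/0110007.

\bibitem{MAID}
D.~Drechsel, S.~S.~Kamalov and L.~Tiator,
Eur.\ Phys.\ J.\ A {\bf 34}, 69 (2007).

\bibitem{LEGS}
G.~Blanpied {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 79}, 4337 (1997).

\bibitem{Kelly05}
J.~J.~Kelly {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 95}, 102001 (2005).

\end{thebibliography}

\end{document}
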